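\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}

\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\jp}[1]{\langle #1\rangle}
\renewcommand{\d}{\mathrm{d}}

\title[The Doppler transform with smooth weights]{Uniqueness and non-uniqueness for the Doppler transform with smooth weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the recovery of a covector field from its weighted integrals over a general family of curves. In dimension $n\ge3$, if the family admits a convex function, we prove injectivity and a two-sided stability estimate for every smooth weight satisfying a pointwise condition on subspaces of codimension two. The condition holds for all real weights which, together with their derivatives along the curves, never vanish. Conjugate points are allowed. Under the hypotheses of Holman and Stefanov we prove the same estimate for a generic weight, the curves being fixed. We also show, in every dimension, that under their hypotheses genericity cannot be removed.
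\end{abstract}

\maketitle

\section{Introduction}

The integrals of a compactly supported covector field $f$ over the lines of $\R^n$ do not determine $f$, since they vanish when $f=\d\phi$. Attenuation can remove this kernel: in the plane, a positive attenuation $\sigma(x)$ makes the transform injective \cite{KB,Na}. Holman and Stefanov \cite{HS} placed this fact in a general setting. Given a family of curves $\Gamma$ with generator $\G$, and a weight $w$ depending on both position and direction, they considered the weighted Doppler transform
\begin{equation}\label{I}
I_wf(\gamma)=\int w(\gamma(t),\dot\gamma(t))\,f_j(\gamma(t))\,\dot\gamma^j(t)\,\d t,\qquad \gamma\in\Gamma .
\end{equation}
They assumed that $\Gamma$ is simple and that $w$ satisfies an elliptic condition, which says roughly that $\G\log w$ is not linear in the direction on any hyperplane. They proved that the kernel is finite dimensional, and that it is trivial for analytic, and hence for generic, pairs $(\Gamma,w)$. This leaves open whether a given smooth pair has a trivial kernel.

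Later results without genericity require a special weight. Salo and Uhlmann \cite{SaU} treated attenuations $\sigma(x)$ on simple surfaces. The result closest to ours is due to Paternain, Salo, Uhlmann and Zhou \cite[Theorem~1.6]{PSUZ}. On Riemannian manifolds of dimension $n\ge3$ with a strictly convex function, they found the kernel when the attenuation, which may be matrix valued, is a function plus a one-form. Thus $\G\log w$ is affine in the direction there. General invertible weights are also treated in \cite{PSUZ}, following \cite{UV}, but only for integrands independent of the direction. For further analytic and generic results, see \cite{As,CJR,FSU,Zh}.

In this work we allow general dependence on the direction and general curves. Our main result, Theorem~\ref{thm1}, gives injectivity and sharp stability for every smooth weight satisfying an explicit condition, when $n\ge3$ and there is a convex function. Simplicity is not needed, but the condition on $w$ concerns subspaces of codimension two instead of hyperplanes. Theorem~\ref{thm2} keeps the hypotheses of \cite{HS} and improves their genericity statement: only the weight has to be perturbed. Theorem~\ref{thm3} shows that the change of hypotheses in Theorem~\ref{thm1} cannot be avoided. Codimension two cannot be replaced by codimension one, and the convex function cannot be replaced by simplicity.

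The proof of Theorem~\ref{thm1} rests on a Carleman estimate for curves tangent to a convex hypersurface. Exponential weights and layer stripping for ray transforms come from Uhlmann and Vasy \cite{UV}, the weighted solenoidal gauge from Stefanov, Uhlmann and Vasy \cite{SUV}, and the parabolic semiclassical scaling from Vasy \cite{Va}. The additional point here is that the potential of $f$ is kept as an unknown and is recovered through $\G w$, uniformly in the frequency. The counterexamples develop the planar construction of Boman \cite{Bo}. In higher dimensions, Goncharov and Novikov \cite{GN} found positive weights with a kernel for the Euclidean transform of functions, but those weights are not smooth.

\section{Main results}

Let $(M_1,g)$ be a compact connected Riemannian manifold with boundary, of dimension $n\ge2$, and let $M$ be a compact domain in its interior. Let $\G$ be a smooth vector field on the unit sphere bundle $SM_1$ whose projection at $(x,\theta)$ is $\theta$. The family $\Gamma$ consists of the projections of its non-constant maximal integral curves. We assume that they have finite length and that $\partial M_1$ is strictly convex with respect to them. Then $\Gamma$ is identified with the manifold of inward unit vectors at $\partial M_1$, and we fix a smooth positive density on it. The curves in \cite{HS} may have variable speed. This is no more general, since a reparametrization preserves $I_w$ and multiplies $\dot\gamma$ and $\G w$ by the same factor.

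Write $\gamma_{x,\theta}$ for the curve with initial data $(x,\theta)$. As in \cite{HS}, we call $\Gamma$ \emph{simple} if $M_1$ is a ball and for each $x$ the two maps $(t,\theta)\mapsto\gamma_{x,\theta}(\pm t)$, $t>0$, are diffeomorphisms onto $M_1\setminus\{x\}$, depending smoothly on $x$. We call a real $\rho\in C^\infty(M_1)$ \emph{convex} if
\begin{equation}\label{convex}
\G^2\rho>0\quad\text{wherever}\quad \G\rho=0 .
\end{equation}
Weights are functions $w\in C^\infty(SM_1)$, possibly complex, and may have zeros.

\begin{definition}
The weight $w$ is \emph{nondegenerate} on a subspace $E\subset T_xM_1$ if the only linear function $h:E\to\C$ and constant $c\in\C$ with
\[
w(x,\theta)\,h(\theta)+c\,\G w(x,\theta)=0\quad\text{for all unit }\theta\in E
\]
are $h=0$, $c=0$. It is \emph{elliptic} if it is nondegenerate on every hyperplane of $T_xM_1$, for all $x\in M$.
\end{definition}

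If $w$ has no zeros, nondegeneracy means that $\G w/w$ is not the restriction of a linear function to the unit sphere of $E$, and ellipticity is the elliptic condition of \cite[Definition~1]{HS}. For general $w$, their condition implies ours.

Let $\cH$ be the Banach space of distributional covector fields supported in $M$ for which
\[
\|f\|_{\cH}=\|f\|_{H^{-3/2}}+\|\d f\|_{H^{-3/2}}
\]
is finite. It contains all $L^2$ fields on $M$. We use the same norm for other fields compactly supported in the interior of $M_1$. By \eqref{equiv} below, it measures both the solenoidal part and the potential of $f$ in $H^{-1/2}$. The estimate we are after is
\begin{equation}\label{main}
C^{-1}\|f\|_{\cH}\le\|I_wf\|_{L^2(\Gamma)}\le C\|f\|_{\cH},\qquad f\in\cH .
\end{equation}
Since it is two-sided, it cannot be improved for $L^2$ data. For sharp estimates without a weight, see \cite{AS}.

\begin{theorem}\label{thm1}
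Let $n\ge3$ and let $\rho$ be convex. Assume that for each $x\in M$ the weight $w$ is nondegenerate on every $(n-2)$-dimensional subspace of $\ker\d\rho(x)$. Then

(a) $I_w$ is injective on $\cH$, and \eqref{main} holds;

(b) if $f\in\cH$, $c\in\R$, and $I_wf=0$ on the curves contained in $\{\rho>c\}$, then $f=0$ in $\{\rho>c\}$.
\end{theorem}

The condition on $w$ holds if $w$ is real and
\begin{equation}\label{cond}
w\ne0,\qquad \G w\ne0\qquad\text{over }M,
\end{equation}
because $\G w/w$ then has constant sign on each fiber, while linear functions are odd. This is the main example in \cite{HS}. For $n\ge4$ the condition holds on an open dense set of all smooth weights, by Lemma~\ref{lm_gen}.

\begin{theorem}\label{thm2}
Let $n\ge2$ and let $\Gamma$ be any fixed smooth simple family. The weights for which \eqref{main} holds form an open subset of $C^\infty(SM_1)$ whose closure contains all elliptic weights. For $n\ge3$ this subset is dense in $C^\infty(SM_1)$. The same is true within the class of real weights.
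\end{theorem}

\begin{theorem}\label{thm3}
In each of the following cases there are a smooth elliptic weight $w>0$ and a non-zero $\phi\in C_0^\infty(M^{\rm int})$ with $I_w\d\phi=0$.

(a) $n\ge2$ is arbitrary and $\Gamma$ consists of the lines in a Euclidean ball. Here $\G w\ge0$, and the zeros of $\G w(x,\cdot)$ lie in a subspace of dimension $n-2$ for each $x$.

(b) $n\ge3$ is arbitrary, $\Gamma$ is a suitable simple family, and $\G w>0$.

(c) $n=3$, $\Gamma$ consists of the geodesics of a suitable simple metric, and $\G w>0$.
\end{theorem}

Since $|x|^2$ is convex for lines, part (a) shows that $n-2$ cannot be replaced by $n-1$ in Theorem~\ref{thm1}. For $n=2$ it gives a counterexample under \eqref{cond}; this case is essentially Boman's. In (b) and (c), the ray transform of \emph{functions} with the smooth positive weight $\G w$ annihilates $\phi$. We know of no earlier such example on a simple manifold of dimension greater than two. Part (c) uses a metric from a recent preprint of Amar \cite{Am}, who showed that simple manifolds need not have convex foliations; see also \cite{La}. Nothing else in the paper depends on that preprint.

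\section{Proofs}

We first split off the potential. Let $\Lambda$ be a parametrix for $\d^*\d$ on functions, with kernel supported close to the diagonal. For $f$ supported in a fixed compact subset of the interior of $M_1$, put $\phi=\Lambda\d^*f$ and $f'=f-\d\phi$. Then $\d f'=\d f$, and $f\mapsto\d^*f'$ is smoothing. Ellipticity of $(\d,\d^*)$ gives
\begin{equation}\label{equiv}
C^{-1}\|f\|_{\cH}\le\|f'\|_{H^{-1/2}}+\|\phi\|_{H^{-1/2}}\le C\|f\|_{\cH}.
\end{equation}
Integrating by parts as in \cite{HS}, we get
\begin{equation}\label{pair}
I_wf=\mathbf I_w[f',\phi]:=\int\big(w\,f'(\dot\gamma)-\phi\,\G w\big)\,\d t .
\end{equation}
Note also that $\|\chi f\|_{\cH}\le C\|\chi\|_{C^3}\|f\|_{\cH}$ for smooth $\chi$.

\begin{lemma}\label{lm_bd}
For some $k$, we have $\|I_wf\|_{L^2(\Gamma)}\le C\|w\|_{C^k}\|f\|_{\cH}$ for all $w$ and all $f$ supported in a fixed compact subset of the interior of $M_1$.
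\end{lemma}

\begin{proof}
Fix $w$. By \eqref{equiv} and \eqref{pair}, boundedness of $I_w$ follows if ray transforms of functions with smooth weights map $H^{-1/2}_{\rm comp}$ to $L^2$. A partition of unity on $SM_1$ reduces this to a weight whose support meets each curve only within a short arc. Such arcs have no conjugate points, so the normal operator is pseudodifferential of order $-1$ \cite[Proposition~2]{FSU}, and the bound follows. The linear map $w\mapsto I_w$ from $C^\infty$ to bounded operators has closed graph, hence is continuous.
\end{proof}

\begin{lemma}\label{lm_gen}
For $1\le k\le n$, the weights that are nondegenerate on all $k$-dimensional subspaces over $M$ form an open set. For $k\ge2$ it is dense, both among complex and among real weights.
\end{lemma}

\begin{proof}
Openness follows from compactness, after normalizing $(h,c)$. Let $k\ge2$ and fix $w$. For $(x,E)$ near a given $(x_0,E_0)$, choose unit vectors $\theta_1,\dots,\theta_L\in E$, smoothly depending on $(x,E)$, any $k$ of which are independent. Take a finite dimensional space $\mathcal W$ of real weights for which $v\mapsto(v(x,\theta_i),\G v(x,\theta_i))_{i\le L}$ is onto $\R^{2L}$ at $(x_0,E_0)$, and hence nearby. If $(h,c)\ne0$, then $(h(\theta_i),c)\neq0$ for at least $L-k$ indices. Therefore the equations
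\[
(w+v)(x,\theta_i)\,h(\theta_i)+c\,\G(w+v)(x,\theta_i)=0,\qquad i\le L,
\]
impose at least $L-k$ independent real affine conditions on $v\in\mathcal W$. Take $L-k$ larger than the dimension of the manifold of parameters $(x,E,h,c)$. The $v$ which solve these equations for some value of the parameters then lie in countably many smooth images of manifolds of dimension less than $\dim\mathcal W$, so they form a null set. A finite cover and openness complete the proof.
\end{proof}

We turn to the Carleman estimate. Let $n\ge3$. Take coordinates $z=(x,y)\in\R\times\R^{n-1}$ centered at an interior point $p$, and let $B_r=\{|z|<r\}$. Until the end of the proof of Proposition~\ref{pr_rem}, $x$ denotes the first coordinate. Assume that
\begin{itemize}
\item[(H1)] $\G^2x>0$ at the unit vectors of $\ker\d x(p)$;
\item[(H2)] $w$ is nondegenerate on every $(n-2)$-dimensional subspace of $\ker\d x(p)$.
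\end{itemize}
For $\omega\in S^{n-2}$, let $\gamma_{z,\omega}(t)=(x(t),y(t))$ be the curve through $z$, parametrized with constant speed, with $\dot\gamma_{z,\omega}(0)=(0,\omega)$. By (H1), for small $z$ and $t$,
\begin{equation}\label{curve}
x(t)=x+t^2A(z,\omega,t),\qquad y(t)=y+t\omega+O(t^2),\qquad A\ge c>0 ,
\end{equation}
with $A$ smooth. Put $\alpha(\omega)=A(0,\omega,0)$. Let $w_0(\omega)$ and $w_1(\omega)$ be the value and the $t$-derivative at $t=0$ of $w$ along $\gamma_{0,\omega}$. Condition (H2) says that for each hyperplane $E\subset\R^{n-1}$, and $V\in\C^{n-1}$, $\psi\in\C$,
\begin{equation}\label{nd}
w_0\,\omega\cdot V=w_1\psi\ \text{ on }E\cap S^{n-2}\quad\Longrightarrow\quad\psi=0,\ \ \omega\cdot V=0\ \text{ on }E .
\end{equation}
Dot products are bilinear, and $\jp{\zeta}=(1+|\zeta|^2)^{1/2}$. For $\zeta=(\xi,\eta)\in\R\times\R^{n-1}$, set
\begin{gather*}
\sd(\zeta)=(i\xi-1,\,i\eta),\qquad \ell_0(\omega,\tau)=(2\alpha\tau w_0,\ w_0\omega,\ -w_1)\in\C^{n+1},\\
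m(\zeta,\omega)=\int_\R e^{-\alpha(1-i\xi)\tau^2+i\tau\omega\cdot\eta}\,\ell_0(\omega,\tau)\,\d\tau .
\end{gather*}
Note that $|\sd(\zeta)|=\jp\zeta$. The next lemma is the only place where (H2) is used.

\begin{lemma}\label{lm_model}
There is $c>0$ such that for all $\zeta\in\R^n$, $\psi\in\C$, and $F\in\C^n$ with $\overline{\sd(\zeta)}\cdot F=0$,
\[
\int_{S^{n-2}}|m(\zeta,\omega)\cdot(F,\psi)|^2\,\d\omega\ge c\jp\zeta^{-1}\big(|F|^2+|\psi|^2\big).
\]
\end{lemma}

\begin{proof}
Write $F=(F_x,F_y)$, $\eta=|\eta|e$ with $|e|=1$, and $s=|\eta|/\jp\xi$, so that $\jp\zeta=\jp\xi\jp s$. Evaluating the Gaussian integrals, we get
\[
|m\cdot(F,\psi)|^2=\frac{\pi}{\alpha\jp\xi}\,e^{-s^2(\omega\cdot e)^2/(2\alpha)}\,|w_0\,\omega\cdot V-w_1\psi|^2,\qquad V=F_y+\frac{i\eta}{1-i\xi}F_x .
\]
Write $F_y=F_ee+F_\perp$ with $e\cdot F_\perp=0$. The constraint on $F$ says that $(F_x,F_e)=\beta\,(-i|\eta|,1+i\xi)$ for some $\beta\in\C$. Hence $(1-i\xi)\,e\cdot V=\beta\jp\zeta^2$, and so
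\[
V=\jp s\,v\,e+F_\perp,\qquad\text{where}\quad |v|^2=|F_x|^2+|F_e|^2 .
\]
Let $C_0=\max 1/(2\alpha)$. It remains to bound
\begin{equation}\label{low}
\jp s\int_{S^{n-2}}e^{-C_0s^2(\omega\cdot e)^2}\,\big|w_0\big(\jp s(\omega\cdot e)v+\omega\cdot F_\perp\big)-w_1\psi\big|^2\,\d\omega
\end{equation}
from below, uniformly for $s\ge0$, $|e|=1$ and $|v|^2+|F_\perp|^2+|\psi|^2=1$.

Suppose that \eqref{low} tends to zero along a sequence. We may assume that $e,v,F_\perp,\psi$ converge and that $s$ has a limit in $[0,\infty]$. If this limit is finite, then in the limit $w_0\,\omega\cdot V=w_1\psi$ on $S^{n-2}$. Applying \eqref{nd} to all hyperplanes gives $V=0$ and $\psi=0$, a contradiction.

If $s\to\infty$, substitute $\omega=\mu\jp s^{-1}e+(1-\mu^2\jp s^{-2})^{1/2}\omega'$ with $\omega'\in S^{n-2}\cap e^\perp$. Then $\jp s\,\d\omega=(1-\mu^2\jp s^{-2})^{(n-4)/2}\d\mu\,\d\omega'$, where $\d\omega'$ is the counting measure if $n=3$. By Fatou's lemma, in the limit
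\[
w_0(\omega')(\mu v+\omega'\cdot F_\perp)=w_1(\omega')\psi\qquad\text{for all }\mu\in\R,\ \omega'\in S^{n-2}\cap e^\perp .
\]
Taking $\mu=0$ and using \eqref{nd}, we get $F_\perp=0$ and $\psi=0$. Since $e^\perp\ne0$, \eqref{nd} also shows that $w_0$ is not identically zero on $S^{n-2}\cap e^\perp$. Thus $v=0$, again a contradiction.
\end{proof}

For $0<\eps\le1$ put $D_\eps=(\eps^2D_x,\eps D_y)$, where $D=-i\partial$, and $\|U\|_{(s)}=\|\jp{D_\eps}^sU\|_{L^2(\R^n)}$. For $s\le0$ this norm dominates the $H^s$ norm. Given a matrix valued function $a(z,\omega,r,\lambda)$, with $r,\lambda\in\R$, define
\[
Q_\eps[a](U)=\int a(z,\omega,r,\lambda)\,U(x+\eps^2r\lambda,\,y+\eps r\omega)\cdot\overline{U(z)}\;\d r\,\d\lambda\,\d\omega\,\d z .
\]
Let $\hat a(k,\omega,r,\lambda)$ be the Fourier transform of $a$ in $z$, and set
\[
[a]=\int\jp k^{1/2}\sup_{\omega,r,\lambda}\ \jp r^2\jp\lambda^2\sum_{j\le2}|\partial_r^j\hat a(k,\omega,r,\lambda)|\;\d k .
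\]

\begin{lemma}\label{lm_Q}
We have $|Q_\eps[a](U)|\le C[a]\,\|U\|_{(-1/2)}^2$, with $C$ independent of $\eps$.
\end{lemma}

\begin{proof}
Fourier inversion in $z$ gives $Q_\eps[a](U)=(2\pi)^{-n}\int(b_k(D_\eps)U,e^{-iz\cdot k}U)_{L^2}\,\d k$, where
\[
b_k(\zeta)=\int\hat a(k,\omega,r,\lambda)\,e^{ir(\lambda\xi+\omega\cdot\eta)}\,\d r\,\d\lambda\,\d\omega .
\]
By Peetre's inequality, $\|e^{-iz\cdot k}U\|_{(-1/2)}\le C\jp k^{1/2}\|U\|_{(-1/2)}$. After two integrations by parts in $r$, it therefore suffices to prove
\[
\int\jp\lambda^{-2}\jp{\lambda\xi+\omega\cdot\eta}^{-2}\,\d\lambda\,\d\omega\le C\jp\zeta^{-1}.
\]
This integral is bounded, and integrating in $\lambda$ first bounds it by $C/|\xi|$. We show that it is also at most $C/|\eta|$. Where $|\lambda\xi|>|\eta|/2$, use $\jp\lambda^{-2}\le2|\xi|/|\eta|$ and integrate in $\lambda$. Where $|\lambda\xi|\le|\eta|/2$, integrate in $\omega$. The set $|\omega\cdot\eta|\ge3|\eta|/4$ contributes $O(\jp\eta^{-2})$. On its complement the variable $\omega\cdot\eta$ has density $O(1/|\eta|)$, because $n\ge3$.
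\end{proof}

For a cutoff $\kappa(t)$ with small support, put $Jf(z,\omega)=\int\kappa(t)\,w\,f(\dot\gamma_{z,\omega})\,\d t$.

\begin{proposition}\label{pr_carl}
Assume (H1) and (H2). There is $t_1>0$ with the following property. For any $\kappa\in C_0^\infty((-t_1,t_1))$ equal to $1$ near $0$, and any open neighborhood $W\subset B_{t_1}$ of $0$, there are $\delta,\eps_0,C>0$ such that
\begin{equation}\label{carl}
\|e^{x/\eps^2}f\|_{\cH}\le C\eps^{-3}\|e^{x/\eps^2}Jf\|_{L^2(W\times S^{n-2})}
\end{equation}
for $0<\eps<\eps_0$ and all smooth $f$ supported in $B_\delta$.
\end{proposition}

\begin{proof}
\emph{Step 1: the gauge.} Write $f=f_x\,\d x+f_y\cdot\d y$ and define, on $\R^n$,
\begin{gather*}
F=e^{x/\eps^2}(\eps^2f_x,\eps f_y),\qquad \varphi=\jp{D_\eps}^{-2}\,\overline{\sd}(D_\eps)\cdot F,\\
F^s=F-\sd(D_\eps)\varphi,\qquad U=(F^s,\eps\varphi).
\end{gather*}
Then $\overline\sd(D_\eps)\cdot F^s=0$, and
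\begin{equation}\label{gauge}
f=e^{-x/\eps^2}\big(\eps^{-2}F^s_x\,\d x+\eps^{-1}F^s_y\cdot\d y\big)+\d\big(e^{-x/\eps^2}\varphi\big).
\end{equation}
It follows that $\|e^{x/\eps^2}f\|_{\cH}\le C\eps^{-3}\|U\|_{(-1/2)}$. Inserting \eqref{gauge} in $Jf$ and integrating the last term by parts, we get $e^{x/\eps^2}Jf=TU$, where
\[
TU(z,\omega)=\frac1\eps\int e^{-t^2A/\eps^2}\,\ell\cdot U(\gamma_{z,\omega}(t))\,\d t,\qquad
\ell=\Big(\frac{\kappa w\dot x}{\eps},\ \kappa w\dot y,\ -\frac{\d}{\d t}(\kappa w)\Big).
\]
So it is enough to prove that
\begin{equation}\label{goal}
\|U\|_{(-1/2)}\le C\|TU\|_{L^2(W\times S^{n-2})}.
\end{equation}
We will compare $T$ with the operator
\[
T_0U(z,\omega)=\int e^{-\alpha\tau^2}\,\ell_0(\omega,\tau)\cdot U(x+\eps^2\alpha\tau^2,\,y+\eps\tau\omega)\,\d\tau=m(D_\eps,\omega)\cdot U .
\]
By Lemma~\ref{lm_model} and Plancherel's theorem, our $U$ satisfies
\begin{equation}\label{T0}
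\|T_0U\|_{L^2(\R^n\times S^{n-2})}\ge c_0\|U\|_{(-1/2)} .
\end{equation}

\emph{Step 2: the kernel of the quadratic form.} In this step $Y$ is any $\C^{n+1}$-valued Schwartz function. Take $\chi_0\in C_0^\infty(W)$ with $0\le\chi_0\le1$ and $\chi_0(0)=1$. Expand $\int\chi_0|TY|^2\,\d z_0\,\d\omega_0$ as an integral over $(z_0,\omega_0,t,t')$. With $\gamma=\gamma_{z_0,\omega_0}$, we have $\gamma(t)-\gamma(t')=(t-t')(P,R)$, where $P,R$ are smooth and
\[
P=A(z_0,\omega_0,0)(t+t')+O(t^2+t'^2),\qquad R=\omega_0+O(|t|+|t'|).
\]
Introduce the variables
\[
z=\gamma(t'),\qquad\omega=R/|R|,\qquad r=(t-t')|R|,\qquad\lambda=P/|R| ,
\]
so that $\gamma(t)=z+r(\lambda,\omega)$. At $t=t'=0$ we have $(z,\omega,r,\lambda)=(z_0,\omega_0,0,0)$, and the Jacobian is $2A(z_0,\omega_0,0)$. We fix $t_1$ so small that this change of variables is a diffeomorphism for $|z_0|,|t|,|t'|\le t_1$, with $|t|+|t'|$ comparable to $|r|+|\lambda|$. Replacing $(r,\lambda)$ by $(\eps r,\eps\lambda)$ cancels the factor $\eps^{-2}$ and gives
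\[
\int\chi_0|TY|^2\,\d z_0\,\d\omega_0=Q_\eps[a_\eps](Y),
\]
where the $a_\eps$ have $z$-support in a fixed compact set.

Before the rescaling, the exponent $t^2A(t)+t'^2A(t')$ is a smooth function of $(z,\omega,r,\lambda)$, comparable to $r^2+\lambda^2$. The factors $\dot x(t)$ and $\dot x(t')$ vanish at $r=\lambda=0$. By Taylor's formula, these quantities, rescaled and divided by $\eps^2$ and $\eps$ respectively, are smooth up to $\eps=0$. Their derivatives grow at most polynomially in $(r,\lambda)$, uniformly in $\eps$. Hence each derivative of $a_\eps$ is bounded by $Ce^{-c(r^2+\lambda^2)}$ and converges locally uniformly as $\eps\to0$. If $a_0$ is the limit, then $[a_\eps-a_0]\to0$.

In this limit, $t/\eps\to\tau$ and $t'/\eps\to\tau'$. At $z=0$ we have $r=\tau-\tau'$, $\lambda=\alpha(\tau+\tau')$, and
\[
a_0(0,\omega,r,\lambda)=\frac1{2\alpha}\,e^{-\alpha(\tau^2+\tau'^2)}\ \overline{\ell_0(\omega,\tau')}\,\ell_0(\omega,\tau)^{\rm T}.
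\]
Expanding $\|T_0Y\|^2$ and making the same substitution shows that $\|T_0Y\|^2=Q_\eps[a_0(0,\cdot)](Y)$.

Fix $\chi\in C_0^\infty(B_3)$ equal to $1$ on $B_2$. If $Y$ is supported in $B_{3\delta}$, then
\[
\int\chi_0|TY|^2-\|T_0Y\|^2=Q_\eps[a_\eps-a_0](Y)+Q_\eps[a^\delta](Y),\qquad a^\delta=\chi\Big(\frac z{2\delta}\Big)\big(a_0(z,\cdot)-a_0(0,\cdot)\big).
\]
The functions $\delta^{-1}a^\delta(\delta z,\cdot)$ have fixed compact support in $z$, and are bounded in the Schwartz seminorms. Hence $[a^\delta]\le C\delta^{1/2}$. By Lemma~\ref{lm_Q}, we can fix $\delta$ so that, for all small $\eps$,
\begin{equation}\label{comp}
\int\chi_0|TY|^2\ge\|T_0Y\|^2-\frac{c_0^2}2\|Y\|_{(-1/2)}^2\qquad\text{if }\supp Y\subset B_{3\delta}.
\end{equation}

\emph{Step 3: localization.} Let $Y=\chi(z/\delta)U$. We have $U=q(D_\eps)F$, where $q$ is a symbol of order $0$, bounded uniformly in $\eps$. The convolution kernel of $q(D_\eps)$ is $\eps^{-n-1}\check q(x/\eps^2,y/\eps)$, and $\check q$ is smooth and rapidly decreasing, with all derivatives, away from $0$. The supports of $F$ and $1-\chi(z/\delta)$ are at distance at least $\delta$. Therefore, for all $N$,
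\[
\|U-Y\|_{H^N}\le C_N\eps^{N}\|F\|_{H^{-3/2}}\le C_N'\eps^{N-1}\|U\|_{(-1/2)} .
\]
Both $T:L^\infty\to L^2(W\times S^{n-2})$ and $T_0:L^2\to L^2$ are bounded uniformly in $\eps$. Thus $Y$ may be replaced by $U$ in \eqref{comp}, with an error $O(\eps)\|U\|_{(-1/2)}^2$. Together with \eqref{T0}, this proves \eqref{goal}.
\end{proof}

The next proposition is one step of the layer stripping, in a form that retains Lipschitz stability.

\begin{proposition}\label{pr_rem}
Under the assumptions of Theorem~\ref{thm1}, let $K\subset M$ be compact and let $\rho|_K$ attain its maximum at $p$. Let $\Gamma'\subset\Gamma$ be an open set containing all curves through $p$ with direction in $\ker\d\rho(p)$. Then there are $\chi,\chi'\in C^\infty(M_1)$, with $\chi(p)\ne0$ and $K\cap\supp\chi'=\emptyset$, such that for every $\nu>0$
\begin{equation}\label{rem}
\|\chi f\|_{\cH}\le\nu\|f\|_{\cH}+C_\nu\big(\|I_wf\|_{L^2(\Gamma')}+\|\chi'f\|_{\cH}\big),\qquad f\in\cH .
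\end{equation}
\end{proposition}

\begin{proof}
Let $z'$ be any coordinates centered at $p$. If $\d\rho(p)\ne0$, put $x=\rho-\rho(p)-c|z'|^2$ with $c>0$ small. If $\d\rho(p)=0$, then $p$ is a strict local minimum of $\rho$ by \eqref{convex}, hence an isolated point of $K$; in that case put $x=z'_1+C|z'|^2$ with $C$ large. Complete $x$ to coordinates $z=(x,y)$ centered at $p$. In both cases $\ker\d x(p)\subset\ker\d\rho(p)$, conditions (H1) and (H2) hold, and for some $R>0$
\begin{equation}\label{touch}
K\cap\overline{B_R}\cap\{x\ge0\}=\{p\}.
\end{equation}

By \eqref{convex}, all critical points of $\rho$ along a curve are strict local minima. So $\rho(\gamma_{0,\omega}(t))>\rho(p)$ for all $t\ne0$, and these curves meet $K$ only at $t=0$. Choose a small $t_0<t_1$, and then a small ball $W$ around $0$, so that for $z\in\overline W$:
\begin{itemize}
\item the curves $\gamma_{z,\omega}$ belong to $\Gamma'$;
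\item their arcs $|t|\le t_0$ lie in $B_R$ and satisfy \eqref{curve};
\item their parts $|t|\ge t_0/2$ lie in a compact set $\Sigma_1$ disjoint from $K$.
\end{itemize}
Take $\kappa\in C_0^\infty((-t_0,t_0))$ equal to $1$ for $|t|\le t_0/2$. Take $\delta$ from Proposition~\ref{pr_carl}, and decrease it so that $B_\delta\subset B_R\setminus\Sigma_1$. For fields supported in $B_\delta$, the function $Jf$ is then $I_wf(\gamma_{z,\omega})$. The map $(z,\omega)\mapsto\gamma_{z,\omega}\in\Gamma$ is a local diffeomorphism, since $\G$ is transversal to $\{\G x=0\}$. Hence, for any function $u$ on $\Gamma$,
\[
\|u(\gamma_{z,\omega})\|_{L^2(W\times S^{n-2})}\le C\|u\|_{L^2(\Gamma')}.
\]
By Lemma~\ref{lm_bd} and mollification, \eqref{carl} extends to fields of finite $\cH$ norm compactly supported in $B_\delta$.

By \eqref{touch}, for small $\sigma>0$ the compact set $\Sigma_2=(\overline{B_R}\setminus B_{\delta/2})\cap\{x\ge-\sigma\}$ is disjoint from $K$. Choose $\chi_1\in C_0^\infty(B_\delta)$ equal to $1$ near $\overline{B_{\delta/2}}$. Choose $\chi_2$ equal to $1$ near $\Sigma_1\cup\Sigma_2$, with support disjoint from $K$, and put $\chi'=(1-\chi_1)\chi_2$. If $z\in W$ and $x>-\sigma$, then $\gamma_{z,\omega}$ lies in $\Sigma_1\cup\Sigma_2\cup B_{\delta/2}$. On these curves $I_w(\chi_1f)=I_wf-I_w(\chi'f)$. On the remaining part of $W$ we have $e^{x/\eps^2}\le e^{-\sigma/\eps^2}$. Thus \eqref{carl} and Lemma~\ref{lm_bd} give
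\[
\|e^{x/\eps^2}\chi_1f\|_{\cH}\le C\eps^{-3}e^{-\sigma/\eps^2}\|f\|_{\cH}+C_\eps\big(\|I_wf\|_{L^2(\Gamma')}+\|\chi'f\|_{\cH}\big).
\]
Finally, take $\chi$ supported in $B_{\delta/2}\cap\{x>-\sigma/2\}$ with $\chi(p)=1$. Multiplication by $\chi e^{-x/\eps^2}$ has norm $O(\eps^{-6}e^{\sigma/(2\eps^2)})$ with respect to $\|\cdot\|_{\cH}$. So \eqref{rem} holds with $C\eps^{-9}e^{-\sigma/(2\eps^2)}$ in place of $\nu$, and this tends to $0$ with $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Let $\mathcal J$ be the set of $\chi\in C^\infty(M_1)$ such that for each $\nu>0$ there is $C_\nu$ with
\[
\|\chi f\|_{\cH}\le\nu\|f\|_{\cH}+C_\nu\|I_wf\|_{L^2(\Gamma)},\qquad f\in\cH .
\]
This is an ideal, and its common zero set $K$ is a compact subset of $M$. By a partition of unity, $\mathcal J$ contains every function with support disjoint from $K$.

Suppose that $K\ne\emptyset$, and apply Proposition~\ref{pr_rem} with $\Gamma'=\Gamma$. Then $\chi'\in\mathcal J$. Fixing $\nu$ in \eqref{rem}, and then using the estimate for $\chi'$ with $\nu/C_\nu$ in place of $\nu$, we find that $\chi\in\mathcal J$. This contradicts $p\in K$. Hence $K=\emptyset$ and $1\in\mathcal J$. The choice $\nu=1/2$ gives the lower bound in \eqref{main}, and the upper bound is Lemma~\ref{lm_bd}.

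For (b), suppose that the maximum of $\rho$ on $K=\supp f$ exceeds $c$. Apply Proposition~\ref{pr_rem}, with $\Gamma'$ the set of curves in $\{\rho>c\}$. Then $\chi'f=0$, and letting $\nu\to0$ gives $\chi f=0$. This contradicts $p\in\supp f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Openness follows from Lemma~\ref{lm_bd}. The statement for $n\ge3$ follows from the first statement and Lemma~\ref{lm_gen} with $k=n-1$.

Let $w$ be elliptic. It is then elliptic over a neighborhood of $M$, in which we may assume that $f'$ and $\phi$ in \eqref{pair} are supported. By \cite[Proposition~1 and its proof]{HS}, for simple $\Gamma$ the operator $\mathbf I_w^*\mathbf I_w$ is pseudodifferential of order $-1$. The quadratic form of its principal symbol at $(x,\xi)$ is the integral of $|w\,f'(\theta)-\phi\,\G w|^2$ over the unit vectors $\theta\in\ker\xi$, with a positive density. By ellipticity, it vanishes only if $\phi=0$ and $f'$ is parallel to $\xi$. It becomes positive definite when we add the symbol $|\xi|^{-3}|\xi\cdot f'|^2$ of the form $\|\d^*f'\|^2_{H^{-3/2}}$. G\aa rding's inequality and \eqref{equiv} now give
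\[
\|f\|_{\cH}\le C\big(\|I_wf\|_{L^2(\Gamma)}+\|f\|_{H^{-3}}\big),\qquad f\in\cH .
\]
The last norm is compact relative to $\cH$. So $I_w$ has finite dimensional kernel and closed range, and \eqref{main} is equivalent to injectivity.

Let $\mathcal O$ be a non-empty open set of elliptic weights. Choose $w\in\mathcal O$ with $\dim\ker I_w$ minimal. We must show that this dimension is zero. Suppose that $0\ne f_0\in\ker I_w$. We claim that
\begin{equation}\label{range}
I_vf_0\in\operatorname{Ran}I_w\qquad\text{for every weight }v .
\end{equation}
By linearity we may assume that $v$ is real. Write $\cH=\ker I_w\oplus\mathcal Y$ with $\mathcal Y$ closed. For small real $\tau$, the operators $I_w+\tau I_v$ are uniformly bounded below on $\mathcal Y$. Their kernels therefore project injectively to $\ker I_w$, and surjectively by minimality. So there is $y_\tau\in\mathcal Y$ with $(I_w+\tau I_v)(f_0+y_\tau)=0$, and the lower bound gives $y_\tau=O(\tau)$. Then $I_vf_0=-I_w(y_\tau/\tau)+O(\tau)$. The range is closed, so \eqref{range} follows.

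The integral of $I_vf_0$ over $\Gamma$ is the pairing of the distribution $f_0(\theta)$ on $SM_1$ with $v$ times a positive density. Hence $u_0=I_{v_0}f_0\ne0$ for some $v_0$. Choose $\chi\in C_0^\infty(\Gamma)$ with small support and $\int\chi u_0\ne0$, and $\chi_1\in C_0^\infty(\Gamma)$ with small support and equal to $1$ on $\supp\chi$. Let $\psi$ be a real function of the initial point of the curve, with $\d\psi\ne0$ on $\supp\chi_1$. Apply \eqref{range} to $v=e^{i\tau\psi}\chi_1v_0$, where functions on $\Gamma$ are viewed as constant along the flow. We get $f_\tau$, bounded in $\cH$ as $\tau\to\infty$, with $I_wf_\tau=e^{i\tau\psi}\chi_1u_0$. Thus
\[
\int\chi u_0=\int e^{-i\tau\psi}\chi\,I_wf_\tau=\langle f_\tau,X_\tau\rangle,\qquad X_\tau(x)=\int_{S_xM_1}(e^{-i\tau\psi}\chi)(\gamma_{x,\theta})\,w\,\theta\,j(x,\theta)\,\d\theta,
\]
with $j$ smooth. By simplicity, the map from $\theta$ to the initial point of $\gamma_{x,\theta}$ is a local diffeomorphism. The phase therefore has no stationary point, and $X_\tau\to0$ in $C^\infty$ near $M$. This contradicts $\int\chi u_0\ne0$.
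\end{proof}

We now construct weights with a kernel. Let $s\in C^\infty(M_1)$ be real and positive somewhere, with $K=\{s\ge0\}\subset M^{\rm int}$. Let $\vartheta_1,\dots,\vartheta_m$ be smooth functions on open subsets of $M_1$, with values in $\R$ or $\R/2\pi\mathbf Z$. Let $\psi_j\ge0$ be smooth and compactly supported in the domain of $\vartheta_j$, with $\sum\psi_j^2>0$ on $\{s=0\}$. Call a curve \emph{grazing} if the maximum of $s$ on it is $0$. Call a grazing curve \emph{bad} if, for some $j$, we have $\d\vartheta_j(\dot\gamma)=0$ at one of its points in $K\cap\supp\psi_j$.

\begin{proposition}\label{pr_bo}
There are a non-zero $\phi\in C^\infty(M_1)$ supported in $K$ and a smooth weight $w>0$ such that $I_w\d\phi=0$ and $\G w\ge0$. Moreover, $\G w(x,\theta)=0$ only if $s(x)=0$ and $\gamma_{x,\theta}$ is bad.
\end{proposition}

\begin{proof}
The dyadic series below, and the idea of correcting the weight by a multiple of its terms, are modeled on \cite{Bo}. Choose non-zero $\chi,\tilde\chi\in C_0^\infty((1,2))$, both non-negative, with disjoint supports. Put
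\[
\phi_k=\chi(2^ks)\sum_{j=1}^m\psi_j\cos(4^{jk}\vartheta_j)+\frac{(-1)^k}{k!}\,\tilde\chi(2^ks),\qquad\phi=\sum_{k\ge1}\frac{\phi_k}{k!}.
\]
The $\phi_k$ have disjoint supports and $\|\phi_k\|_{C^l}\le C_l2^{C_lk}$, so $\phi$ is smooth. A curve meeting $\{s>0\}$ crosses all the layers $2^{-k}<s<2^{1-k}$ with $k$ large. Because of the terms with $\tilde\chi$, the function $\phi$ takes both signs on it.

We claim that each curve $\gamma_0$ which is not bad has a neighborhood $\mathcal V\subset\Gamma$, and a smooth function $b(\gamma,t)>0$, with $\int b\,\phi\,\d t=0$ along all $\gamma\in\mathcal V$. If $\gamma_0$ misses $K$, take $b=1$.

Next let $\gamma_0$ meet $\{s>0\}$. Take bump functions $\beta_\pm\ge0$ supported in $\{\pm\phi>0\}$, each non-zero somewhere on $\gamma_0$. Choose a constant $c_+>0$ so that $\int(1+c_+\beta_+)\phi\,\d t>0$ near $\gamma_0$. Then $b=1+c_+\beta_++c_-(\gamma)\beta_-$ works for a unique smooth $c_-(\gamma)>0$.

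Finally, let $\gamma_0$ be grazing and not bad. By compactness, for $\gamma$ in a relatively compact neighborhood $\mathcal V$ of $\gamma_0$ we have $|\d\vartheta_j(\dot\gamma)|\ge c>0$ on $K\cap\supp\psi_j$. Set
\[
A_k(\gamma)=\int\phi_k\,\d t,\qquad D_k(\gamma)=\int\phi_k^2\,\d t .
\]
The oscillatory terms in these integrals have phases $4^{jk}\vartheta_j$, $2\cdot4^{jk}\vartheta_j$, and $4^{jk}\vartheta_j\pm4^{ik}\vartheta_i$ with $i<j$. For large $k$, the $t$-derivative of each is at least $c'4^{jk}$ in absolute value. Each integration by parts gains a factor $O(2^{-k})$, and each derivative in $\gamma$ costs $O(4^{mk})$. Hence, for all $l$ and $N$,
\[
\|A_k\|_{C^l(\mathcal V)}=O(2^{-Nk}),\qquad D_k\ge\frac12\int\chi(2^ks)^2\sum_j\psi_j^2\,\d t-O(2^{-Nk}).
\]
The support of $A_k$ lies in the open set of curves on which $\max s>2^{-k}$. Such a curve crosses the whole layer $2^{-k-1}<s<2^{-k}$, and $s$ has bounded derivative along it. So $D_{k+1}\ge c2^{-k}$ there, for large $k$. Also $\|D_{k+1}\|_{C^l}\le C_l2^{C_lk}$. It follows that $A_k/D_{k+1}$, extended by zero, is smooth and is $O(2^{-Nk})$ in every $C^l(\mathcal V)$. Therefore
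\[
b(\gamma,t)=1-\sum_{k\ge k_1}(k+1)\,\frac{A_k(\gamma)}{D_{k+1}(\gamma)}\,\phi_{k+1}(\gamma(t))
\]
converges in $C^\infty$, and $b>1/2$ if $k_1$ is large. Shrink $\mathcal V$ so that $\max s<2^{-k_1}$ on its curves. Then $A_k=0$ for $k<k_1$, and
\[
\int b\,\phi\,\d t=\sum_{k\ge k_1}\frac{A_k}{k!}-\sum_{k\ge k_1}\frac{(k+1)A_k}{(k+1)!}=0 .
\]
The claim is proved.

Choose countably many such pairs $(\mathcal V_i,b_i)$, and $0\le u_i\in C_0^\infty(\mathcal V_i)$ so that the sets $\{u_i>0\}$ cover all curves which are not bad. Each $u_ib_i$ is a smooth function on $SM_1$. Let $b=b_*+\sum c_iu_ib_i$. Here the $c_i>0$ decrease so fast that the sum is smooth, and $b_*(x)$ is smooth, zero on $K$ and positive elsewhere. Then $b\ge0$ has zeros only where allowed, and $\int b\,\phi\,\d t=0$ along every curve.

To solve $\G w=b$, extend $\G$ to a slightly larger manifold with the same properties as $M_1$, extend $b$ with compact support in its interior, and integrate along the flow. Adding a constant makes $w>0$. Finally, $I_w\d\phi=-\int b\,\phi\,\d t=0$.
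\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
In each case we apply Proposition~\ref{pr_bo}. The stated properties of $\G w$ imply ellipticity, because every hyperplane then contains a $\theta$ such that $\G w/w>0$ at both $\theta$ and $-\theta$.

(a) Let $M$ and $M_1$ be the balls of radii $3$ and $4$. Let $(r,\vartheta)$ be polar coordinates in the $(x_1,x_2)$ plane, and
\[
s=1-(r^2-2)^2-x_3^2-\dots-x_n^2 .
\]
Take the single phase $\vartheta$, with $\psi_1=1$ near $K$. Along a line, $r^2\,\d\vartheta(\dot\gamma)$ is constant. So at each of its points in $\{s=0\}$, a bad line is annihilated by both $\d s$ and $\d\vartheta$. These two covectors are independent there, which proves (a).

(b) We perturb the lines by small oscillations depending on their direction. The function $q(y)=\sum_{i=1}^n2^i\cos y_i$ is non-constant on each line. Indeed, the oscillation of the last non-constant term exceeds the total oscillation of the preceding ones. By analyticity, periodicity and compactness, $q$ oscillates by at least some $c>0$ on every unit segment. Compose $q$ with $n$ smooth $c$-periodic bump functions having disjoint supports. This gives periodic functions $0\le\kappa_1,\dots,\kappa_n\le1$ with disjoint supports, each of which equals $1$ somewhere on every unit segment. Put
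\[
P(y,\theta)=\sum_j\theta_j^2\,\kappa_j(y),\qquad\Psi_\theta(x)=\big(1-2nN^{-2}\beta(x)P(Nx,\theta)\big)\,x ,
\]
where $N$ is large, and $0\le\beta\le1$ is smooth, supported in $|x|<3$, and equal to $1$ for $|x|\le2$. For each unit $\theta$, we have $P(\cdot,\theta)\ge1/n$ somewhere on every unit segment. Let $M$ and $M_1$ be the balls of radii $4$ and $5$, and let $\Gamma$ consist of the curves $t\mapsto\Psi_\theta(x+t\theta)$, reparametrized by arc length.

We check that $\Gamma$ is simple. We have $D\Psi_\theta-\mathrm{Id}=O(1/N)$, $\partial_\theta D\Psi_\theta=O(1/N)$, $D^2\Psi_\theta=O(1)$ and $\partial_\theta\Psi_\theta=O(N^{-2})$. Hence $\Psi_\theta$ has an inverse $S_\theta$, and both $DS_\theta-\mathrm{Id}$ and $\partial_\theta DS_\theta$ are $O(1/N)$. The direction of the curve through $z$ with parameter $\theta$ is that of $DS_\theta(z)^{-1}\theta$. As a map of the sphere this is $C^1$-close to the identity, so it is a diffeomorphism. Thus the curves define a smooth generator $\G$.

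Distinct points $z,z'$ lie, in this order, on a curve with parameter $\theta$ exactly when $\theta$ is the direction of
\[
S_\theta z'-S_\theta z=\int_0^1DS_\theta(z+u(z'-z))\,(z'-z)\,\d u .
\]
This direction has $\theta$-derivative $O(1/N)$, uniformly in $z\ne z'$. So there is a unique such $\theta$, and it is smooth in $(z,z')$. This gives smooth inverses for the two exponential maps. The curves are straight for $|x|\ge3$ and do not return after leaving $M_1$. Hence $\Gamma$ is simple.

Take $s=1-|x|^2$, and let $\gamma(t)=\Psi_\theta(x+t\theta)$ be grazing, with $|\gamma(0)|=1$. Then $1\le|x|=1+O(N^{-2})$. There is $t$ with $|t|\le1/N$, $t\,x\cdot\theta\le0$ and $P(N(x+t\theta),\theta)\ge1/n$. For this $t$,
\[
|x|\big(1-2nN^{-2}P(Nx,\theta)\big)=1\le|\gamma(t)|\le|x|(1+N^{-2})(1-2N^{-2})\le|x|(1-N^{-2}).
\]
So $P(Nx,\theta)\ge1/(2n)$. The contact point $z=\gamma(0)$ is $x+O(N^{-2})$, and hence $P(Nz,\theta)\ge1/(3n)$ for large $N$. Therefore, for some $j$, the point $z$ belongs to $Z_j=\{z\in M_1:\ Nz\in\supp\kappa_j\}$, and $\theta_j^2\ge1/(3n)$. Since $\dot\gamma=\theta+O(1/N)$, the $j$-th component of $\dot\gamma(0)$ is not zero. The compact sets $Z_j$ are disjoint, so there is a smooth $\vartheta$ which equals the $j$-th coordinate near $Z_j$ for each $j$. With this single phase and $\psi_1=1$, no curve is bad. Thus $\G w>0$.

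(c) We use the following result of Amar \cite[Sections~3.1 and~3.2]{Am}. There is a simple metric on the three-dimensional ball $M_1$, and a smaller ball $K$ in its interior, such that at each point of $\partial K$ the second fundamental form is negative in some direction. The sign convention is that of convex boundaries being positive, so geodesics tangent to $\partial K$ in such a direction enter the interior of $K$.

Let $s$ be a defining function of $K$, and let $M$ be a slightly larger ball. For $p\in\partial K$, choose $\vartheta$ near $p$ so that $\ker\d\vartheta\cap T_p\partial K$ is spanned by a negative direction. This remains true at nearby points of $\partial K$. A grazing geodesic is tangent to $\partial K$ at its contact points and does not enter the interior, so $\d\vartheta(\dot\gamma)\ne0$ at contact points near $p$. Covering $\partial K$ by finitely many such neighborhoods gives $\vartheta_j$ and $\psi_j$ for which no curve is bad. Again $\G w>0$.
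\end{proof}

The proof of (c) applies in any dimension to a domain whose second fundamental form is negative definite on some $(n-2)$-dimensional subspace at each boundary point. A construction of simple metrics with such domains for $n\ge4$ is indicated in \cite{Am}; we have not relied on it.

\section{Application to the attenuated transform}

Let $\sigma\in C^\infty(SM_1)$ be an attenuation, which may depend on the direction, and let $w_\sigma$ be a smooth nowhere vanishing solution of $\G w_\sigma=-\sigma w_\sigma$. To allow incomplete data, we multiply $w_\sigma$ by a smooth cutoff $\chi$ with $\G\chi=0$.

\begin{corollary}
Let $n\ge3$ and let $\rho$ be convex. Assume that for each $x\in M$, every $(n-2)$-dimensional subspace of $\ker\d\rho(x)$ contains a unit vector $\theta$ with
\[
\chi(x,\theta)\,\chi(x,-\theta)\,\big(\sigma(x,\theta)+\sigma(x,-\theta)\big)\ne0 .
\]
Then the conclusions of Theorem~\ref{thm1} hold for $w=\chi w_\sigma$. With $\chi=1$, this is so in each of the following cases:

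(a) $\operatorname{Re}\sigma>0$ over $M$;

(b) $n\ge5$ and $\sigma=\sigma_{ij}(x)\theta^i\theta^j$ is a nondegenerate quadratic form, of any signature, at each $x\in M$.
\end{corollary}

\begin{proof}
Suppose that $wh+c\,\G w=0$ on the unit sphere of such a subspace $E$. Then $h=c\sigma$ on that sphere near $\theta$ and near $-\theta$. Adding the values at these two points gives $c=0$. So $h$ vanishes on a non-empty open subset of the sphere, and $h=0$. Case (a) is immediate. In case (b), a subspace on which the form vanishes has dimension at most $n/2<n-2$.
\end{proof}

A convex function exists, for example, for the geodesics of a compact manifold with strictly convex boundary which either has non-negative sectional curvature, or is simply connected and has no focal points \cite[Lemma~2.1]{PSUZ}. The first class includes manifolds with conjugate points.

Simplicity cannot take the place of the convex function here. If $w$ is the weight from Theorem~\ref{thm3}(c) and $C>\max w$, then $C-w=w_\sigma$ with $\sigma=\G w/(C-w)>0$, and $I_{C-w}\d\phi=0$. Hence there is a simple three-dimensional manifold, and a smooth positive direction dependent attenuation on it, for which the attenuated Doppler transform is not injective.

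\end{document}
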